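\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\sK}{\mathsf K}

\title{\textsf{Positive Harmonic Functions outside Star-Shaped Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\footnotesize Eremenko's uniqueness question, answered by Ancona for cones, is studied for the domains $\Omega\subset\R^d$ whose complement is star-shaped. Nothing else is assumed about the boundary. For $d=3$ we prove that $\Omega$ has exactly one Martin point at infinity, and that the positive harmonic functions vanishing on $\partial\Omega$ are proportional. For every $d\ge3$ there is a canonical minimal point at infinity, and its Martin function obeys an exact asymptotic formula of Ahlfors--Warschawski type. For $d\ge4$ uniqueness can fail. We determine when it holds by a sharp integral test on the growth of the function, with critical growth $\exp\big((\log r)^{(d-1)/(d-3)}\big)$. The main tool is an estimate of Cranston--McConnell type in which monotonicity removes one dimension.}

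\section{Introduction. Main results.}

Let $\Omega$ be a domain in $\R^d\setminus\{0\}$, $d\ge3$, such that $s\Omega\subset\Omega$ for all $s\ge1$. This means that the complement of $\Omega$ is star-shaped about the origin, and we call $\Omega$ \emph{exterior-star}. The sections $\Sigma(r)=\{\omega\in S:\ r\omega\in\Omega\}$, where $S$ is the unit sphere, increase with $r$. Their union $\Sigma$ is a domain of $S$. Cones are the case of constant sections.

We say that a function \emph{vanishes} on an open part of the boundary if it is bounded near each point of that part and tends to $0$ at all these points outside a polar set. Let $\cP(\Omega)$ be the set of nonnegative harmonic functions in $\Omega$ which vanish on $\partial\Omega$.

Answering a question of Eremenko, Ancona \cite{An} proved that $\cP(\Omega)$ is a half-line for every cone. He also proved that a cone has a single Martin point at infinity when $d=3$, and may have a continuum of them when $d\ge4$. His proofs use invariance under dilations, through separation of variables. The other uniqueness results known to us use a boundary Harnack principle, and so need a quantitative hypothesis such as a Lipschitz or John condition \cite{An78,AHL,Hi}. A general exterior-star domain has neither the invariance nor the regularity. Our first result is that in three dimensions neither is needed.

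\begin{theorem}\label{t3}
Let $\Omega$ be an exterior-star domain in $\R^3$. All sequences in $\Omega$ which tend to infinity converge to the same Martin point. This point is minimal, and its Martin function $H$ satisfies $\cP(\Omega)=\{cH:\ c\ge0\}$.
\end{theorem}

The direction of the monotonicity matters. The complement in $\R^3$ of $\{x_3=0,\ |x|\ge1\}$ is star-shaped and has two minimal points at infinity; see \cite{CS} for related planar domains. For semilinear equations in smooth exterior-star domains, see \cite{JW}.

In every dimension there is a distinguished point at infinity, and its Martin function can be computed asymptotically. Let $\lambda_1$ denote the first Dirichlet eigenvalue of $-\Delta_S$. Define $\alpha(r)\ge0$ by $\alpha(r)(\alpha(r)+d-2)=\lambda_1(\Sigma(r))$, and let $\varphi>0$ be the first eigenfunction of $\Sigma$, normalized in $L^2$.

\begin{theorem}\label{tcan}
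Let $\Omega\subset\R^d$ be exterior-star and let $\Sigma(r_0)\neq\emptyset$.

{\rm(i)} There is a minimal harmonic function $H\in\cP(\Omega)$ such that the Martin kernel with pole $r\omega$ tends to $H$ as $r\to\infty$, locally uniformly in $\omega\in\Sigma$.

{\rm(ii)} Let $w>0$ be harmonic in $\Omega\cap\{|x|>r_0\}$, vanish on $\partial\Omega\cap\{|x|>r_0\}$, and be $O(|x|^{2-d})$. There are $c,c'>0$ such that, as $r\to\infty$, locally uniformly in $\omega\in\Sigma$,
\[
H(r\omega)\sim c\,\varphi(\omega)\exp\int_{r_0}^r\alpha(s)\frac{ds}s,\qquad
w(r\omega)\sim c'\varphi(\omega)\,r^{2-d}\exp\Big(-\int_{r_0}^r\alpha(s)\frac{ds}s\Big).
\]
\end{theorem}

For cones, (i) is in \cite{An}. The exponential in (ii) is the one in the classical one-sided bounds of Carleman type \cite{Hu,FH}; in the plane, asymptotic formulas go back to Ahlfors and Warschawski \cite{Wa}. No rate of convergence of $\Sigma(r)$ to $\Sigma$ is assumed here. This may be compared with \cite{KL}, where expansions of harmonic functions of arbitrary sign at conical points are proved under a rate and shown to fail without one.

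The next two theorems decide Eremenko's question for exterior-star domains in all dimensions. Put $u^*(r)=\sup\{u(x):\ x\in\Omega,\ |x|\le r\}$.

\begin{theorem}\label{ttest}
Let $\Omega\subset\R^d$ be exterior-star, $u\in\cP(\Omega)$ and $m(t)=\log(e^t+u^*(e^t))$. If
\begin{equation}\label{test}
\int^\infty\Big(\frac t{m(t)}\Big)^{(d-3)/2}dt=\infty,
\end{equation}
then $u$ is a constant multiple of $H$.
\end{theorem}

For $d=3$ the condition always holds. For $d\ge4$ it holds if $\log u^*(r)=O\big((\log r)^{(d-1)/(d-3)}\big)$. It cannot be weakened.

\begin{theorem}\label{tex}
Let $d\ge4$ and let $m$ be a positive nondecreasing function for which the integral in \eqref{test} converges. There is an exterior-star domain $\Omega\subset\R^d$ such that $\cP(\Omega)$ contains a continuum of linearly independent functions $u$ with $\log u^*(r)\le m(\log r)$ for large $r$.
\end{theorem}

So Ancona's uniqueness theorem, which needs no growth condition, extends to all exterior-star domains exactly when $d=3$. We do not describe the whole Martin boundary at infinity for $d\ge4$. A Kelvin transformation gives the following statement at a finite point.

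\begin{corollary}
Let $\Omega'\subset\R^d$ be a domain which is star-shaped about a point $0\in\partial\Omega'$.

{\rm(i)} If $d=3$, exactly one Martin point of $\Omega'$ lies over $0$, and it is minimal.

{\rm(ii)} For any $d\ge3$, a positive harmonic function $u$ which vanishes on $\partial\Omega'$ near $0$ satisfies $u(r\omega)\sim c\,\varphi(\omega)\exp(-\int_r^{r_1}\alpha(s)\,ds/s)$ as $r\to0$. Here $r_1$ is small, and $\alpha$, $\varphi$ are defined as above from the sections of $\Omega'$.
\end{corollary}

As in \cite{An} we work in a cylinder (section~\ref{sprel}). Theorem~\ref{tcan} is proved in section~\ref{scan}, using Almgren's frequency, whose monotonicity at star-shaped boundary points is known from \cite{AEK,KN}. The central step is in section~\ref{slife}. We follow a conditioned path from one level of the harmonic function to the next, as Cranston and McConnell \cite{CM} and Chung \cite{Ch} did in the plane. The new point is that, in an exterior-star domain, the level bands visited by the path have nearly disjoint projections on the sphere. The resulting estimate is therefore $(d-1)$-dimensional. For cones in $\R^3$ it replaces the heat kernel theorem of Ba\~nuelos and Davis \cite{BD} used in \cite{An}. Theorems~\ref{t3} and~\ref{ttest} follow in section~\ref{suniq}, and Theorem~\ref{tex} is proved in section~\ref{sex}.

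\section{The cylinder model}\label{sprel}

\subsection{Reduction and notation}

Put $n=d-1$ and $a=(d-2)/2$. Write $x=e^t\omega$ and let $D\subset\R\times S$ be the image of $\Omega$. We call $t$ the \emph{height} of $z=(t,\omega)$ and set
\[
z+s=(t+s,\omega),\qquad \Sigma_t=\Sigma(e^t),\qquad D_s=D\cap\{t<s\}.
\]
The hypothesis on $\Omega$ is that $D+s\subset D$ for $s\ge0$. A function $u$ is harmonic in $\Omega$ if and only if $v=e^{at}u(e^t\omega)$ solves $Lv=0$, where
\[
L=\partial_t^2+\Delta_S-a^2 .
\]
The Green function of $L$ in $D$ is $G(z,z')=e^{a(t+t')}G_\Omega(x,x')$, so the two Martin compactifications coincide. In $D$ the word ``harmonic'' refers to $L$. Since $a>0$, the maximum principle for bounded functions needs no condition at $t=\pm\infty$. The set $\cP(\Omega)$ corresponds to the set $\cP$ of nonnegative harmonic functions in $D$ which are bounded in each $D_s$ and vanish on $\partial D$.

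After a dilation and a change of reference point, the reference point is $z_0=(0,\omega_0)$, and $(-2,\infty)\times B\subset D$ for a cap $B$ centred at $\omega_0$. We put $z_t=(t,\omega_0)$ and $\sK_z=G(\cdot,z)/G(z_0,z)$. By Harnack's inequality there is $\gamma\ge1$ such that
\begin{equation}\label{H1}
|\partial_tv(z_t)|\le\gamma\,v(z_t)\quad\text{if $v>0$ is harmonic in }(t-1,t+1)\times B .
\end{equation}
Given a compact $K\subset\Sigma$, choose a connected open $K'\Subset\Sigma$ containing $K\cup\{\omega_0\}$, and $t_K\ge3$ with $K'\subset\Sigma_{t_K-2}$. If $t\ge t_K$ and $v>0$ is harmonic in $(t-2,t+2)\times K'$, then
\begin{equation}\label{H2}
C_K^{-1}v(z_t)\le v\le C_Kv(z_t)\quad\text{on }[t-1,t+1]\times K .
\end{equation}

\subsection{Conditioned paths}

Let $Z_\tau=(T_\tau,Y_\tau)$ be the diffusion with generator $\partial_t^2+\Delta_S$, killed at rate $a^2$ and on leaving $D$. Its law is $\PP_z$ and its lifetime is $\zeta$. For a positive superharmonic $v$, let $\PP^v_z$ be the law of the $v$-path. Up to a stopping time $\sigma<\zeta$ it has density $v(Z_\sigma)/v(z)$ with respect to $\PP_z$. We use the following standard facts \cite{Do}.
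\begin{itemize}
\item[(D1)] If $w\ge0$ is superharmonic in an open set $V\ni z$, the $v$-path meets $\{w\ge Mv\}$ before leaving $V$ with probability at most $w(z)/(Mv(z))$.
\item[(D2)] If $v$ is bounded and harmonic in $V$ and vanishes on $\partial V\cap\partial D$, the $v$-path leaves $V$ before $\zeta$. Until then, with a standard Brownian motion $\xi$,
\[
T_\tau=T_0+\sqrt2\,\xi_\tau+2\int_0^\tau\partial_t\log v(Z_s)\,ds.
\]
\item[(D3)] The $v$-path hits a compact set $F\subset D$ with probability $R^F_v(z)/v(z)$. The r\'eduite $R_v^F$ is, off $F$, the Green potential of a measure on $F$.
\end{itemize}

The heat kernel of $S$ is at most $C\tau^{-n/2}$ for $\tau\le1$. Hence, if $\Pi\subset S$ is open and its measure $|\Pi|$ is small, spherical Brownian motion is outside $\Pi$ at time $(2C|\Pi|)^{2/n}$ with probability at least $1/2$. Its exit time $\tau_\Pi$ therefore satisfies
\begin{equation}\label{tors}
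\sup_\omega\EE_\omega\tau_\Pi\le C_0|\Pi|^{2/n}.
\end{equation}
Put $\Lambda=2\gamma+2$, and let $\eta\in(0,1]$ be the absolute constant chosen in section~\ref{slife}. A compact set $K\subset\Sigma$ is called \emph{large} if $U=\Sigma\setminus K$ is so small that \eqref{tors} applies to its open subsets and
\[
|U|\le1,\qquad 2\Lambda^2C_0|U|^{2/n}\le\eta,\qquad e^2C_0|U|^{2/n}\le\tfrac12 .
\]
Then $\psi(\omega)=1+2\Lambda^2\EE_\omega\tau_U$ satisfies $1\le\psi\le1+\eta$ and $\Delta_S\psi\le-\Lambda^2\psi$ in $U$. So $e^{\pm\Lambda t}\psi$ are superharmonic in $\R\times U$. For every stopping time $\sigma$ not exceeding the exit time from $\R\times U$ we get
\begin{equation}\label{bar}
\EE_z\big[e^{\pm\Lambda(T_\sigma-T_0)};\ \sigma<\zeta\big]\le1+\eta .
\end{equation}

\subsection{Monotonicity}

For cones, the first assertion below is obtained for Green's function in \cite{An} from an explicit formula. Here we use Alexandrov reflection.

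\begin{lemma}\label{mono}
Let $v\in\cP$ and $R=\infty$, or let $v=G(\cdot,z^*)$ and let $R$ be the height of $z^*$. Then $v$ is nondecreasing in $t$ in $D_R$. If $v\in\cP\setminus\{0\}$, then $T_\tau\to+\infty$ as $\tau\uparrow\zeta$, $\PP^v_z$-a.s.
\end{lemma}

\begin{proof}
Let $s<R$. The map $(t,\omega)\mapsto(2s-t,\omega)$ sends $D_s$ into $D$. Thus $v(2s-t,\omega)$ is nonnegative and superharmonic in $D_s$, and equals $v$ at height $s$. As $v$ is bounded in $D_s$ and vanishes on the rest of $\partial D_s$, we have $v(t,\omega)\le v(2s-t,\omega)$. This proves the first assertion.

If $v\in\cP$, the r\'eduite of $v$ on $D_s$ is bounded and vanishes on $\partial D$. It is therefore a potential, so the $v$-path eventually stays out of $D_s$.
\end{proof}

\section{Nontangential convergence. Proof of Theorem \ref{tcan}.}\label{scan}

\subsection{A Carleson estimate}

Write $v^\sharp(t)=\sup_{\Sigma_t}v(t,\cdot)$, and let $\cP_\gamma$ be the set of $v\in\cP$ with $v^\sharp(t)=O(e^{\gamma t})$ as $t\to+\infty$. In this section $g$ is any bounded positive harmonic function in $D\cap\{t>1\}$ which vanishes on $\partial D\cap\{t>1\}$. An example is $g_0=G(z_0,\cdot)$.

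\begin{lemma}\label{carl}
Let $K$ be large and $b=t_K$. The inequality $v^\sharp(t)\le Cv(z_t)$ holds in each of the following cases.
\begin{itemize}
\item[{\rm(a)}] $v\in\cP_\gamma$ and $t\ge b$, with $C$ independent of $v$.
\item[{\rm(b)}] $v=G(\cdot,z)$ with $z\in\{R\}\times K_0$, $R\ge b+3$ and $b\le t\le R-2$. Here $K_0$ is a compact subset of the interior of $K$, and $C$ is independent of $z$.
\item[{\rm(c)}] $v=g$ and $t\ge b$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (b) we first truncate. Since $G$ is dominated by the Green function of $\R\times S$, there is $N_0$, independent of $z$, with $\{v\ge N_0\}\subset(R-1,R+1)\times K$. We replace $v$ by $\min(v,N_0)$. Comparison with the Green function of $(R-3,R+1)\times K'$ gives $N_0\le Cv(z_{R-2})$.

In all three cases, \eqref{H1} and \eqref{H2} now give
\[
v(s,\omega)\le Ce^{\gamma|s-t|}v(z_t)\qquad(s\ge b,\ \omega\in K)
\]
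for $t$ in the stated range. Moreover $v$ is harmonic and $O(e^{\gamma s})$ in $D\cap((b,\infty)\times U)$. Let $\sigma$ be the exit time from this set. As $\Lambda>\gamma$, \eqref{bar} shows that $v=\EE[v(Z_\sigma);\sigma<\zeta]$ there. Separating the exits at height $b$ from the exits through $\R\times K$, and using \eqref{bar} again, we find
\[
v^\sharp(t)\le2e^{-\Lambda(t-b)}v^\sharp(b)+Cv(z_t).
\]
By \eqref{H1}, $e^{-\Lambda(t-b)}v(z_b)\le v(z_t)$. It remains to bound $v^\sharp(b)$ by $Cv(z_b)$. In case (c) this is trivial, because $C$ may depend on $g$. In cases (a) and (b), Lemma~\ref{mono} gives $v^\sharp(b)\le v^\sharp(b+1)\le\frac12v^\sharp(b)+Cv(z_{b+1})$, which suffices.
\end{proof}

\subsection{The canonical point}

Consider poles $z=(R,\omega)$ with $R\to\infty$ and $\omega$ in a compact subset of $\Sigma$. By Lemma~\ref{carl}(b), Lemma~\ref{mono} and \eqref{H1}, we have $\sK_z\le Ce^{\gamma\max(t,b)}$ in $D_{R-2}$. In each $D_s$ these kernels are thus dominated by a fixed multiple of the harmonic measure of $\{s\}\times\Sigma_s$. Hence all their cluster functions belong to $\cP_\gamma$. Let $H$ be one cluster function of $\sK_{z_t}$.

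Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $v\in\cP$ and $t\ge b$, the function $\chi(s-t)v(s,\omega)$ is bounded and vanishes on $\partial D$. Dynkin's formula gives
\begin{equation}\label{flux}
v(z_0)=-\int_D g_0(s,\omega)\big[\chi''(s-t)\,v+2\chi'(s-t)\,\partial_sv\big]\,ds\,d\omega .
\end{equation}
The integral converges absolutely. Indeed $\partial_sv\ge0$, so on each vertical line the integral of $\partial_s v$ between the heights $t$ and $t+1$ is at most $v^\sharp(t+1)$. With Lemma~\ref{carl}(a),(c) we obtain
\begin{equation}\label{up}
v(z_0)\le C\,g_0(z_t)\,v(z_t),\qquad v\in\cP_\gamma .
\end{equation}
On the other hand, Harnack's inequality and the maximum principle give
\begin{equation}\label{low}
v\ge c\,v(z_t)\,G(\cdot,z_t)
\end{equation}
outside a ball of fixed small radius about $z_t$. Combining the two and letting $t\to\infty$, we get $v\ge c\,v(z_0)H$ for all $v\in\cP_\gamma$, with $c>0$ independent of $v$.

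Apply this to $v-\mu H$, where $\mu=\inf v/H$. By the definition of $\mu$ it forces $(v-\mu H)(z_0)=0$, so $v=\mu H$. Thus $\cP_\gamma=\R_+H$. It follows that $H$ is minimal and is the only cluster function. This proves Theorem~\ref{tcan}(i). We record a consequence.

\begin{lemma}\label{hit}
Let $v>0$ be harmonic in $D$ with $v(z_0)=1$, and let $K\subset\Sigma$ be compact. If for all large $s$ the $v$-path from $z_0$ hits $[s,\infty)\times K$ with probability at least $p$, then $v\ge pH$.
\end{lemma}

\begin{proof}
Choose $s'$ so that $F=[s,s']\times K$ is hit with probability at least $p-1/s$. By (D3), off $F$ we have $v\ge R^F_v=\int\sK_z\,d\mu(z)$, where $\mu$ is a measure on $F$ of mass at least $p-1/s$. Let $s\to\infty$ and use Theorem~\ref{tcan}(i).
\end{proof}

\subsection{Asymptotics of the decaying solutions}

After a dilation, $e^{at}w(e^t\omega)$ is one of the functions $g$. Put
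\[
\kappa(t)=\big(a^2+\lambda_1(\Sigma_t)\big)^{1/2}=a+\alpha(e^t).
\]
This function decreases to $\kappa_\infty=(a^2+\lambda_1(\Sigma))^{1/2}$. Extend $g$ by $0$ and regard it as a function of $t$ with values in $L^2(S)$. By the maximum principle $g=O(e^{-at})$. By Caccioppoli's inequality, the product of $g$ with a cutoff vanishing for $t\le3/2$ lies in $H^1_0(D)$. Set
\[
h=\|g\|^2,\qquad \mathcal E=\int_S(|\nabla_\omega g|^2+a^2g^2),\qquad I(t)=\int_t^\infty(\|g'\|^2+\mathcal E)\,ds,\qquad N=I/h .
\]
The equation gives $I=-\langle g',g\rangle$ a.e. Hence $(\log\|g\|)'=-N$.

Let $\theta$ be smooth, nondecreasing, zero on $(-\infty,3]$ and constant near $+\infty$. For $\varepsilon>0$ define $g_\varepsilon(s+\varepsilon\theta(s),\omega)=g(s,\omega)$. Since $D$ is stable under upward translation, $g_\varepsilon-g\in H_0^1(D\cap\{t>2\})$. The energy of $g_\varepsilon$ in $\{t>2\}$, namely
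\[
\int_2^\infty\Big[\frac{\|g'\|^2}{1+\varepsilon\theta'}+(1+\varepsilon\theta')\mathcal E\Big]ds,
\]
is therefore at least that of $g$. Differentiating at $\varepsilon=0$, we get $\|g'\|^2\le\mathcal E$ a.e. on $(3,\infty)$. With $\hat g=g/\|g\|$ and $\vartheta=\mathcal E/h-N^2$, it follows that
\[
\|\hat g'\|^2=\|g'\|^2/h-N^2\le\vartheta,\qquad N'=-\|\hat g'\|^2-\vartheta .
\]
So $N$ decreases and $\int^\infty\vartheta<\infty$. We claim that for a.e. large $t$,
\begin{equation}\label{Nk}
|N-\kappa|\le C\vartheta .
\end{equation}
Since $\mathcal E\ge\kappa^2h$, we have $\kappa^2-N^2\le\vartheta$. This gives the bound for $\kappa-N$.

For the other bound let $\varphi_t\ge0$ be a normalized first eigenfunction of $\Sigma_t$, extended by $0$, and put $c(t)=\langle\hat g(t),\varphi_t\rangle$. We have $\lambda_2(\Sigma_t)\ge\lambda_2(\Sigma)>\lambda_1(\Sigma)=\lim\lambda_1(\Sigma_t)$. Hence $\varphi_t\to\varphi$ in $L^2$, and for some $\delta>0$ and a.e. large $t$,
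\begin{equation}\label{gap}
\delta(1-c^2)\le\mathcal E/h-\kappa^2=\vartheta+N^2-\kappa^2 .
\end{equation}
By Lemma~\ref{carl}(c) and Harnack's inequality, $\hat g(t)$ is bounded below on a fixed cap. Thus $c(t)\ge c_0>0$ for large $t$.

Fix $t$ and let $y(s)=\langle g(s),\varphi_t\rangle\ge0$. For $s>t$ we may test the equation against $\varphi_t$, because $\Sigma_t\subset\Sigma_s$. Since $-\Delta_S\varphi_t\le\lambda_1(\Sigma_t)\varphi_t$ on all of $S$ and $g\ge0$, this gives $y''\le\kappa(t)^2y$ on $(t,\infty)$. If $y'+\kappa(t)y$ were negative somewhere, it would tend to $-\infty$ and $y$ would become negative. So $y'\ge-\kappa(t)y$ on $(t,\infty)$. At a point $t$ where $g$ is differentiable, and since $\hat g'\perp\hat g$, this yields
\[
(N-\kappa)\,c\le\langle\hat g',\varphi_t\rangle\le\vartheta^{1/2}(1-c^2)^{1/2}.
\]
By \eqref{gap}, $X=(N-\kappa)_+$ satisfies $X^2\le C\vartheta(\vartheta+X)$. Hence $X\le C\vartheta$, and \eqref{Nk} is proved.

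It follows that $\|g(t)\|\sim c'\exp(-\int_0^t\kappa)$ for some $c'>0$. By \eqref{gap} and \eqref{Nk}, $\|\hat g-\varphi\|\le C\vartheta^{1/2}+o(1)$ a.e. As $\|\hat g'\|^2$ is integrable, $\hat g(t)\to\varphi$ in $L^2$. Interior estimates then give
\begin{equation}\label{gas}
g(t+s,\omega)/\|g(t)\|\to e^{-\kappa_\infty s}\varphi(\omega)
\end{equation}
locally uniformly in $\R\times\Sigma$. This is the formula for $w$.

\subsection{Asymptotics of $H$}

By \eqref{up} and \eqref{low}, $g_0(z_t)H(z_t)$ stays between two positive constants. Let $V$ be a cluster function of $H(t+s,\omega)/H(z_t)$ as $t\to\infty$. It is positive and harmonic in $\R\times\Sigma$. By Lemma~\ref{carl}(a) and \eqref{gas}, $V\le Ce^{\kappa_\infty s}$. Domination by harmonic measure in $(-\infty,s)\times\Sigma$ shows, as before, that $V$ vanishes on $\R\times\partial\Sigma$.

Ancona's theorem \cite[Theorem 1.1]{An} states that the nonnegative harmonic functions in the cone over $\Sigma$ which vanish on its boundary are the multiples of $r^{\kappa_\infty-a}\varphi(\omega)$. Hence $V=e^{\kappa_\infty s}\varphi(\omega)/\varphi(\omega_0)$.

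Now take $v=H$ in \eqref{flux} and divide by $g_0(z_t)H(z_t)$. By the estimate that gave \eqref{up}, the directions outside a compact set $K\subset\Sigma$ contribute $O(|\Sigma\setminus K|)$. We may therefore pass to the limit:
\[
\frac1{g_0(z_t)H(z_t)}\longrightarrow-\frac1{\varphi(\omega_0)^2}\int_0^1(\chi''+2\kappa_\infty\chi')\,ds=\frac{2\kappa_\infty}{\varphi(\omega_0)^2}.
\]
With the formula for $g_0$, this completes the proof of Theorem~\ref{tcan}. \hfill$\square$

\section{A lifetime estimate}\label{slife}

In this section either $v\in\cP$ and $R=\infty$, or $v=\sK_{z^*}$ where $z^*$ has height $R>4$. In both cases $v(z_0)=1$. We fix $M>\gamma+2$ and a large compact set $K$, with $U=\Sigma\setminus K$.

\subsection{The region of bounded vertical drift}

Let $k$ run over the integers and put
\[
W(z)=\sum_{0\le k\le R-1}e^{-(\gamma+1)k}\,v(z+k),\qquad A=\{z\in D_{R-2}:\ W+\partial_tv<Mv\},
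\]
\[
Q=\{(t,\omega)\in A:\ t>0,\ \omega\in U\}.
\]
Because $D+k\subset D$, the function $W$ is superharmonic in $D$, and \eqref{H1} gives $W(z_0)\le2$. It is harmonic if $R=\infty$, and a finite sum of Green functions otherwise. So $A$ and $Q$ are open.

\begin{lemma}\label{good}
{\rm(i)} The $v$-path from $z_0$ leaves $A$ before it leaves $D_{R-2}$ with probability at most $(\gamma+2)/M$.

{\rm(ii)} We have $0\le\partial_t\log v\le M$ in $A$. If $(t,\omega)$ and $(t',\omega)$ both lie in $Q$, then
\[
|\log v(t',\omega)-\log v(t,\omega)|\le\log M+(\gamma+1)(|t'-t|+1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{mono}, $\partial_tv$ is a nonnegative harmonic function in $D_R$, and $\partial_tv(z_0)\le\gamma$. So (i) follows from (D1), and the first part of (ii) is clear. For the second, let $t\le t'$ and $k=\lceil t'-t\rceil$. Then $k\le t+k<R-1$, and
\[
v(t,\omega)\le v(t',\omega)\le v(t+k,\omega)\le e^{(\gamma+1)k}W(t,\omega)\le Me^{(\gamma+1)k}v(t,\omega).\qedhere
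\]
\end{proof}

\subsection{The projections of the level bands}

Start the $v$-path at a point $z\in Q$ and set $\tau_0=0$. If $Z_{\tau_i}\in Q$, put $t_i=T_{\tau_i}$, $\ell_i=\log v(Z_{\tau_i})$ and
\[
Q_i=\{(t,\omega)\in Q:\ |t-t_i|<1,\ |\log v(t,\omega)-\ell_i|<1\}.
\]
Let $\tau_{i+1}$ be the first exit from $Q_i$ after $\tau_i$. By (D2), $\tau_{i+1}<\zeta$. Let $\nu\le\infty$ be the first index with $Z_{\tau_\nu}\notin Q$. By continuity of the path, $\nu=\infty$ exactly when the path never leaves $Q$, and then $\tau_i\uparrow\zeta$. Let $\sigma=\tau_\nu$, with $\sigma=\zeta$ if $\nu=\infty$.

Let $\Pi_i\subset U$ be the projection of $Q_i$ on $S$, with $\Pi_i=\emptyset$ for $i\ge\nu$. Put $p_i=|\Pi_i|$ and $S_j=\sum_{i<j}p_i^{2/n}$. The set $\Pi_i$ is determined by the $\sigma$-field $\mathcal F_i$ of the past at time $\tau_i$.

\begin{proposition}\label{key}
With a constant $C_M$ depending only on $M$, $\gamma$ and $d$:
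\begin{itemize}
\item[{\rm(a)}] $\EE^v_z\sum_ip_i\le C_M|U|$.
\item[{\rm(b)}] $\EE^v_z\sigma\le e^2C_0\,\EE_z^vS_\infty$, and $\sup_j(\tau_j-2e^2C_0S_j)<\infty$ a.s. on $\{\nu=\infty\}$.
\item[{\rm(c)}] $\liminf_j\ell_j/j>0$ a.s. on $\{\nu=\infty\}$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with (b). In $Q_i$ the function $v$ varies by a factor at most $e^2$, and $Y$ stays in $\Pi_i$. By \eqref{tors}, from any point of $Q_i$ the $v$-path leaves $Q_i$ in mean time at most $q_i=e^2C_0p_i^{2/n}\le1/2$. This gives the first assertion. By Khasminskii's lemma,
\[
\EE^v[e^{\tau_{i+1}-\tau_i}\mid\mathcal F_i]\le(1-q_i)^{-1}\le e^{2q_i}.
\]
So $\exp(\tau_j-2\sum_{i<j}q_i)$, stopped at $\nu$, is a positive supermartingale. It is therefore a.s. bounded.

For (a) and (c) we use a contraction. On $\{i<\nu\}$ let $\Delta t$ and $\Delta\ell$ be the increments of $T$ and $\log v(Z)$ between $\tau_i$ and $\tau_{i+1}$. Put $X_\pm=e^{-\Delta\ell\pm\Lambda\Delta t}$. The factor $e^{-\Delta\ell}$ cancels the density of $\PP^v$, so \eqref{bar} gives
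\[
\EE^v[X_\pm\mid\mathcal F_i]\le1+\eta .
\]
If $i+1<\nu$, then $|\Delta t|=1$ or $|\Delta\ell|=1$. In either case the largest of the three numbers $1,X_+,X_-$ is at least $e$ times the smallest. For such triples, and weights at least $1/8$, the weighted geometric mean is at most $\rho_0$ times the weighted arithmetic mean. By homogeneity and compactness, $\rho_0<1$ is an absolute constant. We choose $\eta$ so that $\rho=\rho_0(1+\eta)<1$.

For $\theta\in\{-1,0,1\}$ let $V^\theta_i=\exp(-\ell_i/2+\theta\Lambda t_i/4)$ if $i<\nu$, and $V_i^\theta=0$ otherwise. On $\{i+1<\nu\}$,
\[
V^\theta_{i+1}/V^\theta_i=1^{1/2}\,X_+^{(2+\theta)/8}\,X_-^{(2-\theta)/8}.
\]
Hence
\begin{equation}\label{contr}
\EE^v[V^\theta_j\mid\mathcal F_i]\le\rho^{\,j-i}V_i^\theta,\qquad j\ge i .
\end{equation}
With $\theta=0$ this shows that $\sum_j\rho^{-j/2}V^0_j<\infty$ a.s., which gives (c).

Now suppose that $j\ge i$ and $\omega\in\Pi_i\cap\Pi_j$. There are points $(t,\omega)\in Q_i$ and $(t',\omega)\in Q_j$. By Lemma~\ref{good}(ii),
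\[
\ell_j-\ell_i\le2+\log M+(\gamma+1)(|t_j-t_i|+3).
\]
Since $\Lambda/4=(\gamma+1)/2$, it follows that $V_j^\theta\ge c_MV_i^\theta$ for $\theta=1$ or for $\theta=-1$, with $c_M>0$. By \eqref{contr},
\[
\PP^v(\Pi_i\cap\Pi_j\ne\emptyset\mid\mathcal F_i)\le2\rho^{\,j-i}/c_M .
\]
Fix $\omega\in U$ and condition at the first index $i$ with $\omega\in\Pi_i$. The expected number of indices $j$ with $\omega\in\Pi_j$ is then at most $2/(c_M(1-\rho))$. Integrating over $\omega\in U$ gives (a).
\end{proof}

\section{The uniqueness theorems}\label{suniq}

\subsection{The Martin point at infinity for $d=3$}

Here $n=2$, so Proposition~\ref{key}(a),(b) give $\EE^v_z\sigma\le C'_M|U|$ for all $z\in Q$. Fix $\varepsilon\in(0,1)$ and take $M=(\gamma+2)/\varepsilon$. By (D2), Lemma~\ref{good}(ii) and Doob's inequality,
\[
\EE^v_z\sup_{\tau<\sigma}|T_\tau-T_0|\le2(2\EE^v_z\sigma)^{1/2}+2M\,\EE_z^v\sigma .
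\]
We can thus choose a large $K$, \emph{independent of $v$}, such that
\begin{equation}\label{short}
\PP^v_z\Big(\sup_{\tau<\sigma}|T_\tau-T_0|\ge1\Big)\le\varepsilon,\qquad z\in Q .
\end{equation}

Let $s\ge t_K$ and $F_s=[s-1,s+1]\times K$. Let $v=\sK_{z^*}$, where $z^*$ is any point of height $R>s+3$. By (D2) the $v$-path from $z_0$ reaches the height $s$, and later the height $R-2$. Outside an event of probability $\varepsilon$ it stays in $A$ until then. When it first reaches the height $s$, it is therefore either in $F_s$ or in $Q$. In the second case, outside a further event of probability $\varepsilon$, \eqref{short} shows that it leaves $Q$ at a height in $[s-1,s+1]$. Being still in $A$, it does so by entering $F_s$. Hence
\begin{equation}\label{red}
R^{F_s}_v(z_0)\ge1-2\varepsilon .
\end{equation}

Let $v_\infty$ be a limit of kernels $\sK_{z^*}$ along a sequence whose heights tend to $+\infty$. The convergence is uniform on $F_s$, so \eqref{red} holds for $v_\infty$ and every $s\ge t_K$. Lemma~\ref{hit} gives $v_\infty\ge(1-2\varepsilon)H$. As $\varepsilon$ is arbitrary and $v_\infty(z_0)=H(z_0)$, we conclude that $v_\infty=H$.

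This proves the statement about the Martin boundary in Theorem~\ref{t3}. The statement about $\cP(\Omega)$ is the case $d=3$ of Theorem~\ref{ttest}. \hfill$\square$

\subsection{Proof of Theorem \ref{ttest}}

Let $v\in\cP$ correspond to $u\neq0$. Multiplying $u$ by a constant does not affect \eqref{test}, so we assume $v(z_0)=1$. At points of height $t\ge0$ we have $\log v\le(a+1)m(t)$. Fix a large $K$ and $M>\gamma+2$. We claim that
\begin{equation}\label{claim}
\PP_z^v(\nu=\infty)=0,\qquad z\in Q .
\end{equation}

Consider a path with $\nu=\infty$, outside a null set. The constants below may depend on the path. By Lemma~\ref{mono}, $t_j\to\infty$. Since $\sup_\tau(\sqrt2\,\xi_\tau-\tau)<\infty$, (D2) and Lemma~\ref{good}(ii) give $t_j\le C+(2M+1)\tau_j$. Proposition~\ref{key} then yields, for large $j$,
\[
\sum_ip_i<\infty,\qquad t_j\le C(1+S_j),\qquad j\le Cm(t_j).
\]
In particular $S_j\to\infty$. If $n=2$ this is already a contradiction.

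Let $n>2$ and $\beta=(n-2)/2=(d-3)/2$. Let $j_k$ be the first index $j$ with $S_j\ge2^k$. As $p_i\le1$, we have $S_{j_k}\le2^k+1$. So for large $k$,
\[
\sum_{j_k\le i<j_{k+1}}p_i^{2/n}\ge2^{k-1},\qquad j_{k+1}\le Cm(C2^k).
\]
By H\"older's inequality and the monotonicity of $m$,
\[
\sum_{j_k\le i<j_{k+1}}p_i\ \ge\ \frac{2^{(k-1)(1+\beta)}}{j_{k+1}^{\,\beta}}\ \ge\ c\int_{C2^k}^{C2^{k+1}}\Big(\frac t{m(t)}\Big)^\beta dt .
\]
Summing over $k$ and using \eqref{test}, we get $\sum p_i=\infty$. This contradiction proves \eqref{claim}.

By \eqref{claim} and the Markov property at rational times, a.s. the $v$-path from $z_0$ does not end by staying in $Q$. With probability at least $1-(\gamma+2)/M$ it never leaves $A$. Since $T\to+\infty$, on that event it visits $\R\times K$ at arbitrarily large heights. Lemma~\ref{hit} gives $v\ge(1-(\gamma+2)/M)H$. Letting $M\to\infty$, we get $v=H$. \hfill$\square$

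\section{Examples for $d\ge4$}\label{sex}

We prove Theorem~\ref{tex}. The base $\Sigma$ will be a long corridor in which conditioned Brownian motion spends an infinite time, as in the examples of \cite{CM} and \cite{An}. We then raise the floor of the cylinder along the corridor. This makes unbounded harmonic functions of the cylinder locally bounded, and the floor rises slowly enough for their paths to stay above it.

\subsection{The base}

Let $n\ge3$ and $\beta=(n-2)/2$. Let $\varepsilon>0$ be a constant depending only on $d$, to be fixed at the end. Put
\[
m_j=\varepsilon\,m(\varepsilon2^j),\qquad N_i=\min_{j\ge i}2^{i-j}m_j .
\]
The hypothesis on $m$ gives $\sum2^{j(1+\beta)}m_j^{-\beta}<\infty$. We have $N_i\le m_i$ and $N_{i+1}\ge2N_i$. Also $N_i^{-\beta}\le\sum_{j\ge i}2^{\beta(j-i)}m_j^{-\beta}$, whence
\[
\sum_i2^{i(1+\beta)}N_i^{-\beta}<\infty .
\]
We use only indices $i\ge i_0$, with $i_0$ large. Put $r_i=1/\lceil(N_i/2^i)^{1/2}\rceil$. These numbers are nonincreasing, and
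\[
N_i\le2^ir_i^{-2}\le4N_i,\qquad\sum N_ir_i^n<\infty,\qquad\sum r_i<\infty .
\]

Fix a smooth chart of $S$ whose image contains $[-1,2]^n$. Over $(0,1)^{n-1}$ stack, in the direction of $x_n$ and for $i=i_0,i_0+1,\dots$, an open slab of thickness $r_i$ (the $i$-th \emph{room}), followed by a slab of thickness $L_ir_i$. Here $L_i=3+\lceil N_ir_i^{n-1}\rceil$. For large $i_0$ the total thickness is less than $1$.

Cut the second slab into $r_i^{1-n}$ columns, each made of $L_i$ cubes of side $r_i$. Let $c_i$ be the largest odd integer not exceeding $N_i/L_i$; note that $1\le N_i/L_i\le r_i^{1-n}$. Choose $c_i$ distinct columns, each adjacent to the next. Go up the first, down the second, and so on. This gives a chain of between $N_i/3$ and $N_i$ cubes, from the bottom of the slab to its top.

Let $\Sigma$ be the union of the rooms, of the open cubes of the chains, of the open faces between consecutive cubes, and of the open faces joining each chain to the two neighbouring rooms. Let $\Gamma_i$ be the face between the last two cubes of the $i$-th chain. Let $y_0$ be the centre of the first room, and $\Sigma^i$ the component of $\Sigma\setminus\Gamma_i$ containing $y_0$.

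Let $\mu\in[a/2,a]$. Solve $\Delta_Sf=(a^2-\mu^2)f$ in $\Sigma^j$ with data $1$ on $\Gamma_j$ and $0$ elsewhere, and normalize the solution at $y_0$. Let $i<j$. The centre of $\Gamma_i$ is joined to $y_0$ by a Harnack chain of length at most $C\sum_{l\le i}(N_l+1/r_l)\le CN_i$. Near $\Gamma_i$ the domain is a straight tube. By Carleson's estimate for Lipschitz domains \cite{An78}, the supremum of the solution on $\Gamma_i$ is at most $C$ times its value at the centre. The maximum principle extends this bound to $\Sigma^i$.

Letting $j\to\infty$ along a subsequence, we obtain a positive solution $f_\mu$ in $\Sigma$. It vanishes on $\partial\Sigma$ away from the top of the stack, and
\begin{equation}\label{fb}
f_\mu(y_0)=1,\qquad f_\mu\le e^{C_1N_i}\ \text{ in }\Sigma^i .
\end{equation}
The constant $C_1$ depends only on $d$.

\subsection{The time spent in the corridor}

The function $F=e^{\mu t}f_\mu(\omega)$ is harmonic in $\R\times\Sigma$. Consider its path in this cylinder, started at $(t,y_0)$. Then $T_\tau=t+\sqrt2\,\xi_\tau+2\mu\tau$, and $\xi$ is independent of $Y$. Let $\sigma_i$ be the time at which $Y$ hits $\Gamma_i$. By (D2), $\sigma_i<\zeta$.

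\begin{lemma}\label{slow}
There is $\delta>0$, depending only on $d$, such that $\PP^F(\sigma_i\le\delta2^i)\le e^{-N_i}$ for $i\ge i_0$.
\end{lemma}

\begin{proof}
A ball of radius $r_i/4$ meets at most $2^n$ cubes of the $i$-th chain. To reach $\Gamma_i$ inside $\Sigma$, spherical Brownian motion must therefore complete at least $c_*N_i$ successive displacements of length $r_i/4$, where $c_*=2^{-n-2}$.

Put $J=(C_1+2)/c_*$. There is $\theta=\theta(d)$ such that the duration $\tau$ of one displacement satisfies $\EE e^{-\theta\tau/r_i^2}\le e^{-J}$, uniformly in the starting point. So the unconditioned path reaches $\Gamma_i$ inside $\Sigma$ by time $\delta2^i$ with probability at most $\exp((4\theta\delta-c_*J)N_i)$. By \eqref{fb}, conditioning multiplies this probability by at most $e^{C_1N_i}$. Take $\delta=1/(4\theta)$.
\end{proof}

\subsection{The domain}

Put $h_i=a\delta2^{i-2}$ and
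\[
D=\bigcup_{i\ge i_0}(h_i,\infty)\times\Sigma^i,\qquad v_\mu(z)=F(z)\,\PP_z^F(\text{the path never leaves }D).
\]
The set $D$ corresponds to an exterior-star domain $\Omega$. The function $v_\mu$ is harmonic in $D$ and $v_\mu\le F$. Each $D_s$ is contained in some $(0,s)\times\Sigma^i$, so $v_\mu$ is bounded there. It tends to $0$ at the boundary points in $\R\times\partial\Sigma$, because $F$ does. At the regular boundary points in $\R\times\Sigma$, the probability tends to $0$. Hence $v_\mu\in\cP$.

Let us check that $v_\mu\ne0$. By Lemma~\ref{slow}, with probability at least $1/2$ we have $\sigma_i>\delta2^i$ for all $i\ge i_0$. Independently, with probability at least $1/2$ we have $T_\tau\ge t-C+a\tau/2$ for all $\tau$, for a suitable $C$. Take $t>C+h_{i_0}$ and assume both events. Then $T_\tau>h_{i_0}$ at all times. If $Y_\tau\in\Sigma^i\setminus\Sigma^{i-1}$ with $i>i_0$, then $\tau>\delta2^{i-1}$, and so $T_\tau>h_i$. The path thus stays in $D$, and $v_\mu(t,y_0)>0$.

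The $v_\mu$-path from $z=(t,y_0)$ is the $F$-path conditioned to stay in $D$. By Lemma~\ref{slow} and the Borel--Cantelli lemma its lifetime is infinite, so $T_\tau/\tau\to2\mu$. The laws $\PP_z^{v_\mu}$ are therefore mutually singular. A linear relation between the functions $v_\mu$ would give the same relation between the measures $v_\mu(z)\PP_z^{v_\mu}$. So these functions are linearly independent.

Finally, $u_\mu=e^{-at}v_\mu\le f_\mu$, since $\mu\le a$ and $t>0$ in $D$. If $h_i<s\le h_{i+1}$, the points of $D$ of height at most $s$ lie over $\Sigma^i$. By \eqref{fb},
\[
\log u_\mu^*(e^s)\le C_1N_i\le C_1\varepsilon\,m(\varepsilon2^i)\le m(s),
\]
provided $\varepsilon\le\min(1/C_1,a\delta/4)$. This proves Theorem~\ref{tex}. \hfill$\square$

\section{Extensions}

Uniqueness in $\cP(\Omega)$ depends only on the shape of $\Omega$ near infinity.

\begin{corollary}
Let $\Omega\subset\R^d$ be a domain such that $\Omega'=\Omega\cap\{|x|>r_0\}$ is an exterior-star domain. Any two functions in $\cP(\Omega)$ which satisfy \eqref{test} are linearly dependent. For $d=3$ this applies to all of $\cP(\Omega)$.
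\end{corollary}

\begin{proof}
Let $u_1,u_2$ be two such functions. Let $h_j$ be the bounded solution of the Dirichlet problem in $\Omega'$ with data $u_j$ on $\Omega\cap\{|x|=r_0\}$, and $0$ on $\partial\Omega$ and at infinity. Then $u_j-h_j\in\cP(\Omega')$. By Theorem~\ref{ttest}, some nontrivial combination of $u_1,u_2$ equals the same combination of $h_1,h_2$ in $\Omega'$. It is bounded in $\Omega$ and vanishes on $\partial\Omega$ and at infinity, so it is zero.
\end{proof}

The proofs of Theorems~\ref{t3}, \ref{tcan}(i) and~\ref{ttest} use the sphere only through its compactness, the local Harnack inequality and \eqref{tors}. They therefore apply without change to $L=\partial_t^2+\Delta_X-a^2$, $a>0$, in any domain $D\subset\R\times X$ stable under upward translation, where $X$ is a closed Riemannian manifold of dimension $n\ge2$. If $X$ is a surface, $D$ has a single Martin point at $t=+\infty$. In general, a function $v\in\cP$ is a multiple of $H$ as soon as \eqref{test} holds with $d=n+1$ and $m(t)=\log(e^t+v^\sharp(t))$.

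\end{document}
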